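\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
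\newcommand{\jp}{j^\perp}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[The Free Entropy of Polynomials]{Infinitesimal Idempotents and the Free Entropy of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a tuple of operators has finite microstates free entropy, then so does every non-constant self-adjoint polynomial in the tuple, with a bound that is linear in the entropy of the tuple. This is the microstates form of a conjecture of Charlesworth and Shlyakhtenko. The conclusion was known under the assumption of finite free Fisher information, and our theorem contains that case as well. The proof compresses the tuple by the complement of an infinitesimal idempotent. This gives an upper bound for free entropy in terms of Boolean cumulants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

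The eigenvalues of a Gaussian random matrix repel each other, and free entropy measures the cost of forcing them together. For a single self-adjoint operator with distribution $\mu$, the free entropy is finite exactly when $\iint \log|s-t|\,d\mu(s)\,d\mu(t)>-\infty$. For a tuple $x=(x_1,\dots,x_n)$ there is no such formula. A basic question is whether finiteness of the entropy of $x$ passes to a self-adjoint polynomial $p(x)$.

Shlyakhtenko and Skoufranis \cite{SS} showed that a non-constant self-adjoint polynomial in free variables without atoms has no atoms. Charlesworth and Shlyakhtenko \cite{CS}, and Mai, Speicher, and Weber \cite{MSW}, replaced freeness by the assumption of full free entropy dimension. Charlesworth and Shlyakhtenko conjectured that if $x$ has finite free entropy, then so does $p(x)$; see also the discussion following \cite[Thm.~1.2]{BM}. The closest earlier result is due to Banna and Mai \cite{BM}. They reached this conclusion when $x$ has finite free Fisher information, by proving that the distribution function of $p(x)$ is H\"older continuous. That route is closed under a hypothesis on entropy. Already in one variable, finite entropy implies neither H\"older continuity nor absolute continuity.

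In this paper we prove the conjecture for Voiculescu's microstates free entropy $\chi$. We show in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
\chi(p(x))\geq C_2\,\chi(x_1,\dots,x_n)-C_1,
\end{equation}
where $C_1$ and $C_2>0$ depend only on $p$, $n$, and a bound for the norms of the $x_i$. In fact we prove \eqref{eq:intro} with $\chi(x)$ replaced by a quantity $\chi_B(x)\geq\chi(x)$, which is defined without microstates. It is finite whenever the free Fisher information is finite, so \cite[Thm.~1.2]{BM} is a special case. The conjecture is stated in \cite{BM} with the weaker hypothesis that the non-microstates entropy $\chi^*(x)$ is finite. We do not settle that form; see Remark \ref{rem:chistar}.

Our method uses an identity from the paper of Mingo and Tseng \cite{MT}. They observed that if $j$ is an infinitesimal idempotent, such as a projection of rank one, then the infinitesimal moments of the words $ja_1\jp a_2\jp\cdots\jp a_kj$ are the Boolean cumulants of $a_1,\dots,a_k$. For a tuple of matrices these numbers describe the position of the last column relative to the corner that remains when the last row and column are deleted. We reveal the matrices one column at a time, so that Boolean cumulants bound the entropy of each new column. We then show that clusters in the spectrum of $p(x)$ force the column to be almost orthogonal to a subspace determined by the corner. The dimension of this subspace is proportional to the total mass of the clusters. A cluster of mass $m$ affects a proportion of the columns of order $m$, and so it costs a multiple of $m^2$ at each scale. This is also its contribution to the logarithmic energy.

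Several ingredients have appeared in other settings. Conditioning on a corner is a standard way to prove level repulsion for matrices with independent entries; see Erd\H{o}s, Schlein, and Yau \cite{ESY} and Nguyen \cite{Ng}. Free entropy along the flow of free compressions was studied by Shlyakhtenko and Tao \cite{ST}. Passing to a relation of lowest degree is in the spirit of \cite{CS,MSW,BM}, and our count of relations is an approximate form of the Schreier formula of Lewin \cite{Lew}. To treat many clusters at once we use the free Bertini theorem of Vol\v{c}i\v{c} \cite{Vol}.

In \S\ref{sec:preliminaries} we fix notation and state the results that we quote. In \S\ref{sec:boolean} we define $\chi_B$, and in \S\ref{sec:upper} we prove that $\chi\leq\chi_B$. In \S\ref{sec:relations} we study a single cluster. In \S\ref{sec:polynomials} we prove the main theorem and give consequences for free entropy dimension and for random matrices.

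\section{Preliminaries}\label{sec:preliminaries}

\subsection{Polynomials and Spectral Counting}

Fix $n\geq1$ and $R\geq1$. Throughout, $(\cM,\phi)$ is a von Neumann algebra with a faithful normal tracial state, and a \textit{tuple} $x=(x_1,\dots,x_n)$ consists of self-adjoint elements of $\cM$ with $\|x_i\|<R$. We write $\mu_y$ for the distribution of a self-adjoint element $y$, and $\phi_h=\Tr\otimes\phi$ for the un-normalized trace on $M_h(\cM)$.

Let $\cP=\bC\langle X_1,\dots,X_n\rangle$, with $X_i^*=X_i$, and let $\cP_k$ be the subspace of polynomials of degree at most $k$. We give $\cP$ the inner product in which the words are orthonormal and denote the norm by $|q|$. Let $\cU\supset\cP$ be the universal unital C$^*$-algebra generated by $n$ self-adjoint elements of norm at most $R$. A matrix over $\cU$ can be evaluated at any $n$ self-adjoint operators of norm at most $R$, and evaluation respects continuous functional calculus.

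For positive $A\in M_h(\cM)$ and $\lambda>0$ let
\[
\nu(A,\lambda)=\phi_h\big(1_{(\lambda,\infty)}(A)\big).
\]
We shall use the following standard facts (see \cite{FK}). The number $\nu(A,\lambda)$ is increasing in $A$. We have $\nu(T^*T,\lambda)=\nu(TT^*,\lambda)$ for rectangular $T$, and
\begin{equation}\label{eq:subadditive}
\nu(A+A',\lambda+\lambda')\leq\nu(A,\lambda)+\nu(A',\lambda').
\end{equation}
The \textit{rank} of an operator is the trace of its support projection. If $y$ and $y'$ are self-adjoint and $y-y'$ has rank $r$, then $|\mu_y(I)-\mu_{y'}(I)|\leq2r$ for every interval $I$.

\subsection{Free Entropy}

Let $\Gamma(x;r,N,\epsilon)$ be the set of $n$-tuples of self-adjoint $N\times N$ matrices of norm at most $R$ whose normalized moments of order at most $r$ are within $\epsilon$ of those of $x$. Let $\vol$ be Lebesgue measure for the inner product given by $\Tr$. The \textit{microstates free entropy} of Voiculescu \cite{V2} is
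\[
\chi(x)=\inf_{r,\epsilon}\ \limsup_{N\to\infty}
\Big(\frac1{N^2}\log\vol\,\Gamma(x;r,N,\epsilon)+\frac n2\log N\Big).
\]
It does not depend on $R>\max_i\|x_i\|$. For a single operator, \cite[Prop.~4.5]{V2} gives
\[
\chi(y)=\iint\log|s-t|\,d\mu_y(s)\,d\mu_y(t)+\tfrac34+\tfrac12\log2\pi .
\]
Thus $\chi(y)\geq-\cE(\mu_y)$, where
\[
\cE(\mu)=\iint\log^+\frac1{|s-t|}\,d\mu(s)\,d\mu(t)
=\int_0^1(\mu\otimes\mu)\{|s-t|<\epsilon\}\,\frac{d\epsilon}\epsilon .
\]
Let $\cI_\epsilon$ be the partition of $\bR$ into the intervals $[k\epsilon,(k+1)\epsilon)$. Two points at distance less than $\epsilon$ lie in equal or adjacent intervals, so
\begin{equation}\label{eq:energy}
\cE(\mu)\leq3\int_0^1\sum_{I\in\cI_\epsilon}\mu(I)^2\,\frac{d\epsilon}\epsilon .
\end{equation}

Self-adjoint vectors $\xi_1,\dots,\xi_n\in L^2(\cM)$ satisfy the \textit{conjugate relations} for $x$ if the free cumulants obey
\begin{equation}\label{eq:conjugate}
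\kappa_2(\xi_i,x_l)=\delta_{il}
\quad\text{and}\quad
\kappa_{k+1}(\xi_i,x_{i_1},\dots,x_{i_k})=0\quad(k\neq1).
\end{equation}
The \textit{free Fisher information} $\Phi^*(x)$ is the minimum of $\sum_i\|\xi_i\|_2^2$ over such families, and is $+\infty$ if there are none (see \cite{V5} and \cite[Ch.~8]{MS}).

\subsection{Free Compressions}

For $0<\alpha\leq1$ let $e_\alpha$ be a projection of trace $\alpha$ which is free from $\cM$. We denote by $x^\alpha$ the tuple $(e_\alpha x_ie_\alpha)_i$ in the corner cut out by $e_\alpha$, with its normalized trace. Compression multiplies every free cumulant of order $k$ by $\alpha^{k-1}$ \cite[Thm.~14.10]{NS}. In particular, the distribution of $x^\alpha$ is continuous in $\alpha$.

Suppose that a uniformly bounded sequence of tuples of $N\times N$ matrices converges in distribution to $x$, and conjugate each tuple by a Haar unitary. By asymptotic freeness \cite{V98}, the upper left $m\times m$ corners converge in distribution to $x^\alpha$, in probability, when $m/N\to\alpha$.

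\subsection{Boolean Cumulants}

The \textit{Boolean cumulants} $\beta_k$ of \cite{SW} are defined by writing each moment as a sum of products of cumulants over interval partitions. By \cite{Leh}, $\beta_k$ is the sum of $\kappa_\pi$ over the non-crossing partitions $\pi$ of $\{1,\dots,k\}$ in which $1$ and $k$ are in the same block.

Let $j$ be the projection onto a unit vector $\Omega$ and let $\jp=1-j$. The Boolean cumulants for the state $a\mapsto\Tr(aj)=\langle a\Omega,\Omega\rangle$ are
\begin{equation}\label{eq:MT}
\beta_k(a_1,\dots,a_k)=\Tr(ja_1\jp a_2\jp\cdots\jp a_kj).
\end{equation}
This is the concrete form of \cite[Prop.~5.3]{MT}, with $\Tr$ as the infinitesimal functional. It follows by expanding each $\jp$ and applying M\"obius inversion on interval partitions.

\subsection{Factorization of Polynomials}

A non-constant $p\in\cP$ is \textit{composite} if $p=u(q)$ with $q\in\cP$ and $u$ a polynomial in one variable of degree at least $2$. It is \textit{reducible} if it is a product of two non-constant polynomials. We quote three results.

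\begin{thm}[Vol\v{c}i\v{c} \cite{Vol}]\label{thm:bertini}
If $p\in\cP$ is non-constant and not composite, then $p-t$ is reducible for only finitely many $t\in\bC$.
\end{thm}

\begin{thm}[Bergman \cite{Ber}]\label{thm:bergman}
The centralizer in $\cP$ of a non-constant polynomial is $\bC[q]$ for some $q\in\cP$.
\end{thm}

\begin{thm}[{\L}ojasiewicz; see {\cite[Cor.~2.6.7]{BCR}}]\label{thm:loj}
Let $F$ and $G$ be continuous semi-algebraic functions on a compact semi-algebraic set. If $G$ vanishes wherever $F$ does, then $|G|^K\leq C|F|$ for some integer $K\geq1$ and some constant $C$.
\end{thm}

\section{Infinitesimal Idempotents and the Boolean Functional}\label{sec:boolean}

\begin{nota}
Let $\cM$ act on $L^2(\cM)$ with trace vector $\Omega$, and let $j$ be the projection onto $\Omega$. For a tuple $x$ we set
\[
x_i'=\jp x_i\jp\quad\text{and}\quad g_i=\jp x_i\Omega .
\]
We regard $x_i'$ as an operator on $\jp L^2(\cM)$. We call $x'=(x_i')_i$ the \textit{corner} and $g=(g_i)_i$ the \textit{column} of $x$. For all $y\in L^2(\cM)$ we have
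\begin{equation}\label{eq:split}
\jp x_iy=x_i'\jp y+\langle y,\Omega\rangle g_i .
\end{equation}
\end{nota}

\begin{defn}
The \textit{Boolean functional} of $x$ is the positive functional on $M_n(\cU)$ given by
\[
B_x(Q)=\langle Q(x')g,g\rangle=\sum_{i,l=1}^n\langle Q_{il}(x')g_l,g_i\rangle .
\]
\end{defn}

By \eqref{eq:MT}, for a word $w=X_{i_1}\cdots X_{i_k}$ we have
\begin{equation}\label{eq:B cumulant}
\langle w(x')g_l,g_i\rangle=\beta_{k+2}(x_i,x_{i_1},\dots,x_{i_k},x_l).
\end{equation}
Also $\|B_x\|=B_x(1)\leq nR^2$. Hence $B_x(Q)$ depends only on the distribution of $x$, and does so continuously.

\begin{defn}
We set
\[
H(x)=\inf_Q\big\{B_x(Q)-\phi_n(\log Q(x))-n\big\},
\]
where $Q$ runs over the positive invertible elements of $M_n(\cU)$, and
\begin{equation}\label{eq:chiB}
\chi_B(x)=\int_0^1\alpha\Big(H(x^\alpha)+n\log\frac{2\pi\re}\alpha\Big)\,d\alpha .
\end{equation}
\end{defn}

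Taking $Q=1$ shows that $H(x)\leq nR^2$. The function $\alpha\mapsto H(x^\alpha)$ is an infimum of continuous functions, so it is measurable. Thus $\chi_B(x)$ is well defined in $[-\infty,\infty)$.

\begin{prop}\label{prop:fisher}
If $\Phi^*(x)<\infty$, then $\displaystyle\chi_B(x)\geq\frac n2\log\frac{2\pi\re\,n}{\Phi^*(x)}$.
\end{prop}

\begin{proof}
Let $\xi=(\xi_i)_i$ satisfy \eqref{eq:conjugate} with $\|\xi\|^2=\Phi^*(x)$. Each $\xi_i$ is orthogonal to $\Omega$. For a word $w=X_{i_1}\cdots X_{i_k}$, Equation \eqref{eq:MT} gives
\[
\langle w(x')g_l,\xi_i\rangle=\beta_{k+2}(\xi_i,x_{i_1},\dots,x_{i_k},x_l)=\delta_{il}\,\phi(w(x)).
\]
The second equality holds because, in the expansion in free cumulants, the block containing $\xi_i$ must contain the last entry and nothing else. By continuity $\langle A(x')g,\xi\rangle=\phi_n(A(x))$ for all $A\in M_n(\cU)$.

Take $A=Q^{1/2}$ and let $y=\phi_n(\log Q(x))$. By the inequalities of Cauchy--Schwarz and Jensen,
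\[
B_x(Q)\,\Phi^*(x)\geq\phi_n\big(Q(x)^{1/2}\big)^2\geq n^2\re^{y/n}.
\]
Minimizing $n^2\re^{y/n}/\Phi^*(x)-y-n$ over $y$ we get $H(x)\geq n\log(n/\Phi^*(x))$.

The rule for the cumulants of a compression shows that the vectors $\alpha^{-1}e_\alpha\xi_ie_\alpha$ satisfy the conjugate relations for $x^\alpha$ and have squared norms $\alpha^{-1}\|\xi_i\|_2^2$. So $\Phi^*(x^\alpha)\leq\Phi^*(x)/\alpha$, as in \cite{ST}. Hence $H(x^\alpha)\geq n\log(n\alpha/\Phi^*(x))$, and we substitute this in \eqref{eq:chiB}.
\end{proof}

To bound $H$ from above we look for $Q$ such that $B_x(Q)$ is small although $Q(x)$ is large on a big spectral projection. The next lemma allows us to do this one scale at a time.

\begin{defn}
For $\lambda\geq1$ we let
\[
D_x(\lambda)=\sup\big\{\nu(Q(x),\lambda)\mid Q\in M_n(\cU),\ Q\geq0,\ B_x(Q)\leq1\big\}.
\]
\end{defn}

The function $D_x$ is non-increasing and bounded by $n$.

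\begin{lem}\label{lem:scales}
We have $\displaystyle\int_0^\infty D_x(\re^y)\,dy\leq4\big(nR^2+1-H(x)\big)$.
\end{lem}

\begin{proof}
Let $Q_1,\dots,Q_K$ be positive with $B_x(Q_k)\leq1$, and put $Q=1+\sum_k2^{-k}Q_k$. Then $B_x(Q)\leq nR^2+1$. Since $2^{-k}\re^{2^k}\geq\re^{2^{k-1}}$, we have $\nu(Q(x),\re^y)\geq\nu(Q_k(x),\re^{2^k})$ for $2^{k-2}\leq y\leq2^{k-1}$. Therefore
\[
\sum_{k=1}^K2^{k-2}\nu(Q_k(x),\re^{2^k})
\leq\int_0^\infty\nu(Q(x),\re^y)\,dy
=\phi_n(\log Q(x))\leq nR^2+1-n-H(x).
\]
Take the supremum over the $Q_k$ and over $K$. The claim follows from
\[
\int_0^\infty D_x(\re^y)\,dy\leq2n+\sum_{k\geq1}2^kD_x(\re^{2^k}).\qedhere
\]
\end{proof}

\section{An Upper Bound for Free Entropy}\label{sec:upper}

\begin{thm}\label{thm:upper}
For every tuple $x$ we have $\chi(x)\leq\chi_B(x)$.
\end{thm}

\begin{proof}
We may assume that $\chi(x)>-\infty$. By a diagonal argument there are sets $\Gamma_N=\Gamma(x;r_N,N,\epsilon_N)$ of positive volume, for $N$ in a subsequence, such that $r_N\to\infty$, $\epsilon_N\to0$, and
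\[
\liminf_N\Big(\frac1{N^2}\log\vol\,\Gamma_N+\frac n2\log N\Big)\geq\chi(x).
\]
Let $Y$ be uniformly distributed on $\Gamma_N$; its law is invariant under unitary conjugation. Let $Y^{(m)}$ be the tuple of upper left $m\times m$ corners. It consists of $Y^{(m-1)}$, the vector $g^{(m)}\in(\bC^{m-1})^n$ of entries above the diagonal in the last columns, and $n$ diagonal entries in $[-R,R]$.

We write $\Ent$ for differential entropy. On each complex entry the reference measure is twice planar Lebesgue measure, in agreement with $\vol$. All marginals of $Y$ have bounded densities with bounded support, so their entropies are finite. The chain rule gives
\begin{equation}\label{eq:chain}
\log\vol\,\Gamma_N\leq\sum_{m=1}^N\Ent\big(g^{(m)}\mid Y^{(m-1)}\big)+nN\log2R .
\end{equation}
For $0<\alpha\leq1$ let $m=\lceil\alpha N\rceil$ and
\[
f_N(\alpha)=\frac1N\Big(\Ent\big(g^{(m)}\mid Y^{(m-1)}\big)+n(m-1)\log N\Big).
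\]
Since $\sum_m(m-1)=N(N-1)/2$, Equation \eqref{eq:chain} shows that $\chi(x)\leq\liminf_N\int_0^1f_N(\alpha)\,d\alpha$.

Let $Q\in M_n(\cU)$ be positive and invertible, and put $\widetilde Q=Q(Y^{(m-1)})$. Given $Y^{(m-1)}$, the function
\[
g\longmapsto\Big(\frac m{2\pi}\Big)^{n(m-1)}\det\widetilde Q\ \exp\big(-m\langle\widetilde Qg,g\rangle\big)
\]
is a probability density. The relative entropy of the conditional law of $g^{(m)}$ with respect to this density is non-negative. Hence
\begin{equation}\label{eq:gibbs}
f_N(\alpha)\leq\frac mN\,\rE\langle\widetilde Qg^{(m)},g^{(m)}\rangle
-\frac1N\,\rE\,\Tr\log\widetilde Q+n\,\frac{m-1}N\log\frac{2\pi N}m .
\end{equation}
With $Q=1$ this shows that $f_N$ is bounded above, uniformly in $N$ and $\alpha$.

Now fix $\alpha$ and $Q$. Both $Y^{(m)}$ and $Y^{(m-1)}$ converge in distribution to $x^\alpha$, in probability. So $N^{-1}\rE\,\Tr\log\widetilde Q$ tends to $\alpha\,\phi_n(\log Q(x^\alpha))$. Let $j_m$ be the projection onto the last basis vector of $\bC^m$. For a uniformly distributed unit vector $u\in\bC^m$, the variable $\langle Au,u\rangle$ has mean $m^{-1}\Tr A$ and variance at most $\|A\|^2/m$. As $Y^{(m)}$ is unitarily invariant, it follows that $\Tr(w(Y^{(m)})j_m)$ tends to $\phi(w(x^\alpha))$ in probability, for every word $w$.

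By \eqref{eq:MT}, the number $\langle w(Y^{(m-1)})g_l^{(m)},g_i^{(m)}\rangle$ is a Boolean cumulant of $Y^{(m)}$ for the state $\Tr(\,\cdot\,j_m)$. It therefore converges in probability to the corresponding Boolean cumulant of $x^\alpha$. By \eqref{eq:B cumulant} and bounded convergence,
\[
\rE\langle\widetilde Qg^{(m)},g^{(m)}\rangle\longrightarrow B_{x^\alpha}(Q)
\]
when $Q$ has polynomial entries. The same holds for general $Q$ by approximation in norm, because $\|g^{(m)}\|^2\leq nR^2$.

Passing to the limit in \eqref{eq:gibbs} and taking the infimum over $Q$ we get
\[
\limsup_Nf_N(\alpha)\leq\alpha\Big(H(x^\alpha)+n\log\frac{2\pi\re}\alpha\Big).
\]
Since the $f_N$ are uniformly bounded above, Fatou's lemma completes the proof.
\end{proof}

\begin{rem}
For a free family of standard semicircular operators, $Q=\alpha^{-1}$ gives $H(x^\alpha)\leq n\log\alpha$. Thus in this case $\chi(x)=\chi_B(x)=\frac n2\log2\pi\re$.
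\end{rem}

\section{Approximate Relations}\label{sec:relations}

In this section $p$ is a self-adjoint polynomial of degree $d\geq1$ which is not composite. The letters $c$ and $C$ denote positive constants that depend only on $p$, $n$, and $R$, and may change from line to line. The same dependence is understood when we call a parameter \textit{small}.

\begin{nota}
Given a tuple $x$ and a projection $f\in\cM$, we set $\|q\|_f=\|q(x)f\|_2$ for $q\in\cP$. This is a Hilbertian seminorm. For $a\in\cP_d$ we have $\|a(x)\|\leq C|a|$, and so $\|aq\|_f\leq C|a|\,\|q\|_f$. We think of a polynomial for which $\|q\|_f$ is small as an approximate relation on $f$.
\end{nota}

Our estimates of $B_x$ use the following observation. If $T$ is a bounded operator between Hilbert spaces, $\delta>0$, and $z=Tv+r$, then
\begin{equation}\label{eq:range}
\langle(TT^*+\delta^2)^{-1}z,z\rangle\leq\|v\|^2+\delta^{-2}\|r\|^2 .
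\end{equation}
Indeed, $z$ is the image of $(v,r/\delta)$ under the row $V=(T\ \ \delta)$, and $V^*(VV^*)^{-1}V$ is a projection. The next lemma supplies the vectors $v$.

\begin{lem}\label{lem:prescribe}
Let $\cW\subseteq\cP_d$ be a subspace and $\sigma>0$. Suppose that $\|q\|_f\geq\sigma|q|$ for all $q\in\cW$, and let $w\in\cW$ with $|w|=1$. Then there is $v\in L^2(\cM)$ such that $\|v\|\leq\sigma^{-1}$,
\[
\langle q(x)v,\Omega\rangle=\langle q,w\rangle\quad(q\in\cW),
\qquad\text{and}\qquad
\|b(x)v\|\leq C\sigma^{-2}\|b\|_f\quad(b\in\cP).
\]
\end{lem}

\begin{proof}
The functional $q\mapsto\langle q,w\rangle$ on $\cW$ has norm at most $\sigma^{-1}$ with respect to $\|\cdot\|_f$. So there is $a\in\cW$ with $\|a\|_f\leq\sigma^{-1}$ and $\phi(q(x)fa(x)^*)=\langle q,w\rangle$ for $q\in\cW$. Moreover $|a|\leq\sigma^{-2}$. Take $v=fa(x)^*\Omega$. Then $\|v\|=\|a\|_f$ and $\|b(x)v\|\leq\|b\|_f\,\|a(x)\|$.
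\end{proof}

\subsection{The Case of One Relation}

\begin{lem}\label{lem:one}
Let $1\leq k\leq d$ and suppose that $\|q\|_f\geq\sigma|q|$ for all $q\in\cP_{k-1}$. Let $b\in\cP_k$ and let $w$ be a word of length $k-1$. Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be the row vector in which $\gamma_i$ is the coefficient of $X_iw$ in $b$. Then for all $\delta>0$,
\[
B_x\big(\gamma^*(bb^*+\delta^2)^{-1}\gamma\big)\leq\sigma^{-2}+C\sigma^{-4}\delta^{-2}\|b\|_f^2 .
\]
\end{lem}

\begin{proof}
Let $v$ be given by Lemma \ref{lem:prescribe} for $\cW=\cP_{k-1}$ and $w$. By iterating \eqref{eq:split} we have, for every word $u$,
\[
\jp u(x)v=u(x')\jp v+\sum_{u=u_1X_iu_2}\langle u_2(x)v,\Omega\rangle\,u_1(x')g_i,
\]
where the sum is over the positions of the letters of $u$. If $u$ has length at most $k$, then $\langle u_2(x)v,\Omega\rangle$ is $1$ when $u_2=w$ and is $0$ otherwise. When $u_2=w$, the word $u_1$ is empty. Thus
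\[
\sum_i\gamma_ig_i=-b(x')\jp v+\jp b(x)v,
\]
and we apply \eqref{eq:range} with $T=b(x')$.
\end{proof}

\subsection{The Overdetermined Case}

If there are more relations than unknowns, then we get a bound which does not involve the trace of $f$.

\begin{lem}\label{lem:over}
Let $\sigma>0$ be small and let $\cW\subseteq\cP_{d-1}$ be a subspace of dimension $h\geq1$ on which $\|q\|_f\geq\sigma|q|$. Suppose that $\cR\subseteq\cW^{n+1}$ is a subspace of dimension $h+1$ such that every unit vector $(q_0,\dots,q_n)\in\cR$ satisfies
\begin{equation}\label{eq:linear relation}
\Big\|q_0+\sum_{i=1}^nX_iq_i\Big\|_f\leq2\sigma^4 .
\end{equation}
Then $D_x(\sigma^{-1})\geq1/h$.
\end{lem}

\begin{proof}
For a unit vector in $\cR$ let $s^2=\sum_{i\geq1}|q_i|^2$. By \eqref{eq:linear relation} we have $\sigma|q_0|\leq2\sigma^4+Cs$. Since $s\geq1/2$ or $|q_0|\geq1/2$, it follows that $s\geq c\sigma$.

Choose an orthonormal basis $w_1,\dots,w_h$ of $\cW$ and an orthonormal basis of $\cR$. For $0\leq i\leq n$ let $A_i$ be the $(h+1)\times h$ scalar matrix whose rows are the coordinates of the $i$th components of the basis vectors of $\cR$. The previous paragraph says that $\sum_{i\geq1}A_iA_i^*\geq c\sigma^2$. For $1\leq l\leq h$ let $S_l$ be the $(h+1)\times n$ matrix whose $i$th column is the $l$th column of $A_i$. Then
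\begin{equation}\label{eq:S}
\sum_{l=1}^hS_lS_l^*=\sum_{i=1}^nA_iA_i^*\geq c\sigma^2 .
\end{equation}
We set
\[
L=A_0+\sum_{i=1}^nA_iX_i
\quad\text{and}\quad
Q_l=S_l^*(LL^*+\sigma^6)^{-1}S_l\in M_n(\cU).
\]

Let $v$ be given by Lemma \ref{lem:prescribe} for $w=w_l$, and let $y$ be the column with entries $w_1(x)v,\dots,w_h(x)v$. Then $\|y\|\leq C\sigma^{-1}$. By \eqref{eq:linear relation} and the last inequality of that lemma, $\|L(x)y\|\leq C\sigma^2$. Since $\langle y_k,\Omega\rangle=\delta_{kl}$, Equation \eqref{eq:split} gives
\[
\jp L(x)y=L(x')\jp y+S_lg,
\]
where $\jp$ acts entrywise. So \eqref{eq:range}, with $\delta=\sigma^3$, yields $B_x(Q_l)\leq C\sigma^{-2}$ for every $l$.

Let $P\in M_{h+1}(\cM)$ be the projection onto the kernel of $L(x)^*$. As $L$ has $h+1$ rows and $h$ columns, $\phi_{h+1}(P)\geq1$. By \eqref{eq:S} we have $\sum_lPS_lS_l^*P\geq c\sigma^2P$. By \eqref{eq:subadditive}, after decreasing $c$, there is $l$ such that
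\[
\nu(S_l^*PS_l,c\sigma^2)=\nu(PS_lS_l^*P,c\sigma^2)\geq1/h .
\]
Now $Q_l(x)\geq\sigma^{-6}S_l^*PS_l$, and so $\nu(Q_l(x),c\sigma^{-4})\geq1/h$. Dividing $Q_l$ by $C\sigma^{-2}$ we obtain $D_x(c\sigma^{-2})\geq1/h$. This proves the claim for small $\sigma$.
\end{proof}

\subsection{A Single Cluster}

Let $Z$ consist of $0$ and the real numbers $t$ for which $p-t$ is reducible. By Theorem \ref{thm:bertini} the set $Z$ is finite.

\begin{prop}\label{prop:cluster}
There are $\rho\in(0,1/16]$ and $\theta\in(0,1]$, depending only on $p$, $n$, and $R$, with the following property. Let $\eta>0$ be small, $t\in\bR$, and $f\in\cM$ a projection with
\[
\|(p(x)-t)f\|\leq\eta\quad\text{and}\quad\phi(f)\geq\eta^\rho .
\]
Then
\begin{equation}\label{eq:single}
\phi(f)\leq2D_x(\eta^{-\rho}).
\end{equation}
Moreover, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\|q\|_f\geq\eta^{1/16}|q|$ for all $q\in\cP_{d-1}$;
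\item[(ii)] $D_x(\eta^{-\rho})\geq1/\dim\cP_d$;
\item[(iii)] $\dist(t,Z)\leq\eta^\theta/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose a scale. The linear maps $\cP_l\ni q\mapsto q(x)f\in L^2(\cM)$, for $0\leq l\leq d$, have altogether $J=\sum_l\dim\cP_l$ singular values. The $J+1$ intervals $[\sigma^4,\sigma)$ with $\sigma=\eta^{4^{-r}}$ and $2\leq r\leq J+2$ are disjoint. We fix one that contains no singular value. With $\rho=4^{-J-2}$ we have
\[
\eta^{1/16}\leq\sigma\leq\eta^\rho\leq\phi(f).
\]
In particular $\sigma$ is small and $D_x(\eta^{-\rho})\geq D_x(\sigma^{-1})$.

Let $\cN_l\subseteq\cP_l$ be the span of the singular vectors with singular value less than $\sigma^4$, and let $n_l=\dim\cN_l$. Then
\begin{equation}\label{eq:gap}
\|q\|_f\leq\sigma^4|q|\ \text{ on }\cN_l
\qquad\text{and}\qquad
\|q\|_f\geq\sigma|q|\ \text{ on }\cP_l\ominus\cN_l .
\end{equation}
Since $\|1\|_f\geq\sigma$, no $\cN_l$ contains $1$, and so $\cN_0=0$. On the other hand $\|p-t\|_f\leq\eta\leq\sigma^{16}$ and $|p-t|\geq c$, so $\cN_d\neq0$. Let $k\in\{1,\dots,d\}$ be the least index with $\cN_k\neq0$, and let $b\in\cN_k$ be a unit vector.

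\medskip
\textit{Proof of \eqref{eq:single}.} Write $b=b_1+b_0$, where $b_1$ is homogeneous of degree $k$ and $b_0\in\cP_{k-1}$. Then $\sigma|b_0|\leq\|b_0\|_f\leq\sigma^4+C|b_1|$, which implies that $|b_1|\geq c\sigma$. So we can choose the word $w$ in Lemma \ref{lem:one} in such a way that $|\gamma|\geq c\sigma$. By that lemma, $Q=\gamma^*(bb^*+\sigma^6)^{-1}\gamma$ satisfies $B_x(Q)\leq C\sigma^{-2}$.

Let $e=1_{[0,\sigma^6]}(b(x)^*b(x))$. Then $1-e\leq\sigma^{-6}b(x)^*b(x)$, so
\[
\phi(f)\leq\phi(e)+\sigma^{-6}\|b\|_f^2\leq\phi(e)+\sigma^2 .
\]
Hence $\phi(e)\geq\phi(f)/2$. Since $b(x)b(x)^*$ and $b(x)^*b(x)$ have the same distribution, we get $\nu(Q(x),c\sigma^{-4})\geq\phi(f)/2$. Therefore $D_x(c\sigma^{-2})\geq\phi(f)/2$, and \eqref{eq:single} follows.

\medskip
\textit{Proof of the alternative.} If $k=d$, then (i) holds by \eqref{eq:gap}. So we assume that $k<d$.

Suppose first that $n_{l+1}\geq n\,n_l+2$ for some $l<d$. Let $\cW=\cP_l\ominus\cN_l$ and $h=\dim\cW\geq1$. Consider the $(q_0,\dots,q_n)\in\cW^{n+1}$ for which $q_0+\sum_iX_iq_i\in\cN_{l+1}$. Since $\dim\cP_{l+1}=1+n\dim\cP_l$, they form a space of dimension at least
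\[
(n+1)h-(\dim\cP_{l+1}-n_{l+1})=h-1+n_{l+1}-n\,n_l\geq h+1 .
\]
For a unit vector in this space $|q_0+\sum_iX_iq_i|\leq2$, so \eqref{eq:linear relation} holds. By Lemma \ref{lem:over} we have (ii).

Suppose now that $n_{l+1}\leq n\,n_l+1$ for all $l<d$. As $n_{k-1}=0$, we have
\[
n_d\leq1+n+\cdots+n^{d-k}=\dim\cP_{d-k}.
\]
So there is a unit vector $(a,\zeta)\in\cP_{d-k}\oplus\bC$ such that $\zeta(p-t)-ab$ is orthogonal to $\cN_d$. By \eqref{eq:gap},
\begin{equation}\label{eq:factor}
|\zeta(p-t)-ab|\leq\sigma^{-1}\|\zeta(p-t)-ab\|_f\leq\sigma^{-1}(\eta+C\sigma^4)\leq C\sigma^3 .
\end{equation}

Since $f\neq0$ we have $|t|\leq\|p\|_{\cU}+1$. Regard the left side of \eqref{eq:factor} as a function on the compact semi-algebraic set of all $(t,a,\zeta,b)$ in which $t$ obeys this bound and $(a,\zeta)\in\cP_{d-k}\oplus\bC$ and $b\in\cP_k$ are unit vectors. At a zero of this function $\zeta\neq0$, because $\cP$ has no zero divisors. Then $p-t=\zeta^{-1}ab$, and the degrees of $a$ and $b$ must be exactly $d-k$ and $k$. Both are positive, so $t\in Z$.

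By Theorem \ref{thm:loj}, applied to each of the finitely many values of $k$, there is $K\geq1$ depending only on $p$, $n$, and $R$ such that
\[
\dist(t,Z)^K\leq C\sigma^3\leq C\eta^{3\rho}.
\]
For small $\eta$ this gives (iii) with $\theta=\rho/K$.
\end{proof}

\section{The Free Entropy of a Polynomial}\label{sec:polynomials}

\subsection{The Non-composite Case}

We keep the assumptions and conventions of \S\ref{sec:relations}. The next proposition treats all the clusters at one scale together.

\begin{prop}\label{prop:all clusters}
Let $\omega=\rho\theta$. For every tuple $x$ and all small $\epsilon>0$ we have
\[
\sum_{\substack{I\in\cI_\epsilon\\ \mu_{p(x)}(I)\geq\epsilon^\omega}}\mu_{p(x)}(I)\leq C\,D_x(\epsilon^{-\omega}).
\]
\end{prop}

\begin{proof}
Write $\mu=\mu_{p(x)}$ and call the intervals in the sum \textit{heavy}. There are at most $\epsilon^{-\omega}$ of them. Since $\omega\leq\rho$, Proposition \ref{prop:cluster} applies to each heavy $I$, with $\eta=\epsilon$, with $f=1_I(p(x))$, and with $t=t_I$ the midpoint of $I$. If (ii) holds, then $D_x(\epsilon^{-\omega})\geq c$ and we are done, because the sum is at most $1$. So we may assume that every heavy interval satisfies (i) or (iii).

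Let $\cI'$ be the set of heavy intervals that satisfy (i). Choose a word $w$ of length $d-1$ such that the row $\gamma$ of coefficients of $X_1w,\dots,X_nw$ in $p$ is not zero. The same row serves for every $p-t_I$. Put
\[
Q=\sum_{I\in\cI'}\gamma^*\big((p-t_I)^2+\epsilon^2\big)^{-1}\gamma .
\]
By Lemma \ref{lem:one}, with $\sigma=\epsilon^{1/16}$ and $\delta=\epsilon$, we have $B_x(Q)\leq C\epsilon^{-\omega-1/4}\leq C\epsilon^{-1/2}$. The function $s\mapsto\sum_{I\in\cI'}((s-t_I)^2+\epsilon^2)^{-1}$ exceeds $\epsilon^{-2}/2$ on the union of the intervals in $\cI'$. Thus $\nu(Q(x),c\epsilon^{-2})\geq\sum_{I\in\cI'}\mu(I)$, and so
\[
\sum_{I\in\cI'}\mu(I)\leq D_x(c\epsilon^{-3/2})\leq D_x(\epsilon^{-\omega}).
\]

A heavy interval that satisfies (iii) is contained in $I_z=[z-\epsilon^\theta,z+\epsilon^\theta]$ for some $z\in Z$. For such a $z$ we have $\mu(I_z)\geq\epsilon^\omega=(\epsilon^\theta)^\rho$. So we may apply \eqref{eq:single} with $\eta=\epsilon^\theta$, $t=z$, and $f=1_{I_z}(p(x))$. This gives $\mu(I_z)\leq2D_x(\epsilon^{-\omega})$. The intervals that satisfy (iii) therefore contribute at most $2\,\#(Z)\,D_x(\epsilon^{-\omega})$.
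\end{proof}

\begin{prop}\label{prop:noncomposite}
There are $C_1$ and $C_2>0$ such that $\cE(\mu_{p(x)})\leq C_1-C_2\,\chi_B(x)$ for every tuple $x$.
\end{prop}

\begin{proof}
Write $\mu=\mu_{p(x)}$ and $\mu_\alpha=\mu_{p(x^\alpha)}$. Each $x_i-e_\alpha x_ie_\alpha$ has rank at most $2(1-\alpha)$. Hence $p(x)$ differs from $p(x^\alpha)\oplus p(0)(1-e_\alpha)$ by an operator of rank at most $C(1-\alpha)$. So there is $C_0\geq1$ such that
\[
\mu_\alpha(I)\geq\mu(I)-C_0(1-\alpha)
\]
for every interval $I$.

Let $\epsilon$ be small and let $I\in\cI_\epsilon$ satisfy $\mu(I)\geq2\epsilon^\omega$. Whenever $1-\alpha\leq\mu(I)/(2C_0)$, we have $\alpha\geq1/2$ and $\mu_\alpha(I)\geq\mu(I)/2\geq\epsilon^\omega$. Apply Proposition \ref{prop:all clusters} to $x^\alpha$ and integrate over $\alpha$. We obtain
\[
\frac1{4C_0}\sum_{\substack{I\in\cI_\epsilon\\ \mu(I)\geq2\epsilon^\omega}}\mu(I)^2
\leq C\int_{1/2}^1D_{x^\alpha}(\epsilon^{-\omega})\,d\alpha .
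\]
The remaining intervals contribute at most $2\epsilon^\omega$ to $\sum_I\mu(I)^2$.

The function $(\alpha,\lambda)\mapsto D_{x^\alpha}(\lambda)$ is measurable, being a supremum of lower semicontinuous functions. By \eqref{eq:energy}, Tonelli's theorem, and Lemma \ref{lem:scales},
\begin{align*}
\cE(\mu)&\leq C+C\int_{1/2}^1\int_0^\infty D_{x^\alpha}(\re^y)\,dy\,d\alpha\\
&\leq C+C\int_0^1\alpha\big(nR^2+1-H(x^\alpha)\big)\,d\alpha .
\end{align*}
In the second line we used that the integrand is non-negative. By \eqref{eq:chiB}, the last integral differs from $-\chi_B(x)$ by a constant.
\end{proof}

\subsection{The General Case}

\begin{lem}\label{lem:outer}
Let $u$ be a non-constant real polynomial in one variable. There is a constant $C_u$ such that $\cE(u_*\mu)\leq C_u(1+\cE(\mu))$ for every probability measure $\mu$ on $\bR$.
\end{lem}

\begin{proof}
Let $k=\deg u$ and let $I\in\cI_\epsilon$ have midpoint $t_I$. Every point of $u^{-1}(I)$ is within $A\epsilon^{1/k}$ of one of the $k$ complex roots of $u-t_I$, where $A$ depends only on the leading coefficient of $u$. So $u^{-1}(I)$ can be partitioned into Borel sets $E_{I,1},\dots,E_{I,k}$ of diameter at most $2A\epsilon^{1/k}$. All the sets $E_{I,l}$ are disjoint. Hence
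\[
\sum_{I\in\cI_\epsilon}\mu(u^{-1}(I))^2\leq k\sum_{I,l}\mu(E_{I,l})^2
\leq k\,(\mu\otimes\mu)\{|s-t|\leq2A\epsilon^{1/k}\}.
\]
The claim follows from \eqref{eq:energy} and a change of variable.
\end{proof}

\begin{thm}\label{thm:main}
Let $p\in\bC\langle X_1,\dots,X_n\rangle$ be self-adjoint and non-constant, and let $R\geq1$. There are constants $C_1$ and $C_2>0$ such that every tuple $x$ with $\|x_i\|<R$ satisfies
\[
\chi(p(x))\geq-\cE(\mu_{p(x)})\geq C_2\,\chi_B(x)-C_1\geq C_2\,\chi(x)-C_1 .
\]
In particular, $\chi(p(x))>-\infty$ whenever $\chi(x)>-\infty$, and also whenever $\Phi^*(x)<\infty$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:bergman} the centralizer of $p$ is $\bC[q]$ for some $q$. It is closed under the involution, so $q^*\in\bC[q]$. Comparing degrees shows that $q^*$ is an affine function of $q$. One of $q+q^*$ and $i(q-q^*)$ is non-constant, so we may assume that $q=q^*$. Then $p=u(q)$ with $u$ real and non-constant.

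If $q=u_1(q_1)$, then $q_1$ commutes with $p$. So $q_1\in\bC[q]$, which forces $\deg u_1=1$. Thus $q$ is not composite. The middle inequality now follows from Proposition \ref{prop:noncomposite}, applied to $q$, and Lemma \ref{lem:outer}. The first inequality was noted in \S\ref{sec:preliminaries} and the last is Theorem \ref{thm:upper}. The statement about $\Phi^*$ follows from Proposition \ref{prop:fisher}.
\end{proof}

Let $s=(s_1,\dots,s_n)$ be a free family of standard semicircular operators, free from $x$. Recall from \cite{V2} that the \textit{free entropy dimension} is
\[
\delta(x)=n+\limsup_{\epsilon\to0}\frac{\chi(x+\epsilon s)}{|\log\epsilon|}.
\]
Because the bound in Theorem \ref{thm:main} is linear, it also controls the atoms of $p(x)$ when the entropy is infinite.

\begin{cor}
With $p$ and $R$ as above, there is a constant $C$ such that every tuple $x$ satisfies
\[
\sum_{t\in\bR}\mu_{p(x)}(\{t\})^2\leq C\big(n-\delta(x)\big).
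\]
\end{cor}

\begin{proof}
We have $\|p(x+\epsilon s)-p(x)\|\leq C'\epsilon$ for small $\epsilon$. So the distribution of $p(x+\epsilon s)$ gives mass at least $\mu_{p(x)}(\{t\})$ to $[t-C'\epsilon,t+C'\epsilon]$. For a finite set $T$ of atoms and small $\epsilon$ these intervals are disjoint, and hence
\[
\cE(\mu_{p(x+\epsilon s)})\geq\sum_{t\in T}\mu_{p(x)}(\{t\})^2\,\log\frac1{2C'\epsilon}.
\]
Apply Theorem \ref{thm:main} with $R+1$ in place of $R$, divide by $|\log\epsilon|$, and let $\epsilon\to0$. Then take the supremum over $T$.
\end{proof}

\begin{rem}\label{rem:chistar}
Biane, Capitaine, and Guionnet \cite{BCG} proved that $\chi\leq\chi^*$; for counterexamples to equality see Jekel \cite{Jek}. So Theorem \ref{thm:main} does not settle the conjecture under the sole assumption that $\chi^*(x)>-\infty$. That form would follow if finiteness of $\chi^*$ implied finiteness of $\chi_B$. We do not know whether this is so.
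\end{rem}

\subsection{Random Matrix Examples}

Let $G_N$ be an $n$-tuple of independent GUE matrices, with density proportional to $\exp(-\frac N2\sum_i\Tr\,G_i^2)$. We write $\mu_{p(G_N)}$ for the empirical eigenvalue distribution of $p(G_N)$. The joint density of these eigenvalues is not known in general. Theorem \ref{thm:main} shows that they nevertheless repel logarithmically on the scale of large deviations.

\begin{cor}
With $p$ and $R$ as above, there are $C$ and $c>0$ such that for every probability measure $\mu$ on $\bR$,
\[
\inf_{O}\ \limsup_{N\to\infty}\frac1{N^2}
\log\mathrm{P}\Big(\max_i\|G_{N,i}\|\leq R,\ \mu_{p(G_N)}\in O\Big)\leq C-c\,\cE(\mu),
\]
where $O$ runs over the weak neighbourhoods of $\mu$.
\end{cor}

\begin{proof}
Take $C_1$ and $C_2$ from Theorem \ref{thm:main} for $R+1$, and let $\Lambda>(C_1-\cE(\mu))/C_2$. The tracial states on $\cU$ form a compact space, on which the distribution of $p$ is a continuous function. Let $K$ be the compact set where this distribution is $\mu$. Every state in $K$ has free entropy less than $\Lambda$.

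The density of $G_N$ is at most $N^{nN^2/2}$. So every state in $K$ has an open neighbourhood such that, for large $N$, the probability that $G_N$ has norm at most $R$ and distribution in this neighbourhood is at most $\re^{\Lambda N^2}$. Finitely many of these neighbourhoods cover $K$. By compactness, if $O$ is small enough, they also cover all states for which the distribution of $p$ lies in $O$. Hence the left side is at most $\Lambda$.
\end{proof}

\end{document}
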